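\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\PP}{\mathbf{P}}

\begin{document}

\title{A short proof of strong spatial mixing for list coloring of triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong spatial mixing says that a distant change in the boundary condition of a spin system has an exponentially small effect, even if nearby spins are held fixed. Gamarnik, Katz and Misra \cite{GKM} proved it for list colorings of bounded degree triangle-free graphs in which a vertex of degree $\Delta(v)$ has at least $\alpha\Delta(v)+\beta$ colors, where $\alpha>\alpha^*=1.763\ldots$ and $\beta$ depends only on $\alpha$. We give a short self-contained proof of their theorem, under a slightly weaker hypothesis and with explicit constants. We choose between the two boundary conditions by tossing a fair coin, and show that distant colors reveal almost nothing about the toss. The conditional probability of heads obeys a linear recursion, so one upper bound on the marginals and one induction suffice.
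\end{abstract}

\section{Introduction}

This paper concerns uniformly random list colorings of a graph. Suppose that the colors outside a finite region are fixed in two different ways. Weak spatial mixing asks that the two resulting distributions be exponentially close on sets far from the boundary of the region. Strong spatial mixing asks the same on sets that are only far from the vertices where the two boundary conditions disagree.

Jonasson \cite{Jonasson} proved weak spatial mixing for $q$-colorings of the $\Delta$-regular tree when $q\geq\Delta+1$. Ge and \v{S}tefankovi\v{c} \cite{GS} proved strong spatial mixing on the tree with about $\alpha^*\Delta$ colors, where $\alpha^*=1.763\ldots$ solves $x=e^{1/x}$, and Chen, Liu, Mani and Moitra \cite{CLMM} later showed that $\Delta+3$ colors are enough. Goldberg, Martin and Paterson \cite{GMP} treated triangle-free graphs with about $\alpha^*\Delta$ colors, for boundary conditions that disagree at one vertex. This suffices on lattices. On a general graph, however, there may be exponentially many disagreements at a given distance. Gamarnik, Katz and Misra \cite{GKM} allowed any set of disagreements, on any bounded degree triangle-free graph whose lists satisfy $|L(v)|\geq\alpha\Delta(v)+\beta$ with $\alpha>\alpha^*$ and a suitable $\beta=\beta(\alpha)$. Our purpose is to give a simpler proof of their theorem.

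Spatial mixing implies uniqueness of the Gibbs measure, and related decay estimates underlie the deterministic counting algorithms of Weitz \cite{Weitz06} and of Gamarnik and Katz \cite{GK}. Feng, Guo, Yin and Zhang \cite{FGYZ} and Chen, Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{CGSV} refined the methods of \cite{GMP} and \cite{GKM} to bound the total influence of a vertex, and deduced rapid mixing of the Glauber dynamics on triangle-free graphs. Recent preprints of Boban et al.\ \cite{Boban} and Mizgerd \cite{Mizgerd} obtain rapid mixing on general graphs with far fewer colors, by much longer arguments. We use none of these results.

The proof in \cite{GKM} follows the marginals of one vertex through a nonlinear recursion. It measures their distance by a logarithmic error function, the Hilbert projective metric, which is also the tool in later work of Yin \cite{Yin} and of Li and Yang \cite{LY}. Contraction comes from the mean value theorem and two upper bounds on the marginals, and a lower bound on the marginals starts the iteration. Two reductions then lead from weak to strong mixing and from a vertex to a set. The recursive coupling of \cite{GMP} is linear, but it does not give the theorem as it stands. Started at the boundary, it treats one disagreement at a time. Started at the observed set, it controls the probabilities of distant events up to an additive error, and a prescribed boundary condition may be far less likely than this error.

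We remove this obstacle by mixing the two measures, so that each boundary condition has probability $1/2$. An additive estimate for the single event ``the first boundary condition was chosen'' is then enough, and Bayes' rule gives the theorem for all sets at once. The error function, the mean value theorem, the lower bound and both reductions are no longer needed.

The contribution here is this use of the mixture, and the other ingredients are borrowed. Placing boundary colors on edges and changing them one edge at a time is due to \cite{GMP}, and our induction is their recursion written without couplings. The marginal bound is the arithmetic--geometric mean argument that appears in various forms in \cite{DF,GMP,HV,GKM}. As in \cite{GKM}, we compare the marginal with the number of remaining neighbors. The mixture was suggested by the classical fact that an average of two distinct Gibbs measures has a nontrivial tail \cite[Chapter 7]{Georgii}. Everything we need is proved below.

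Section \ref{sec:def} fixes notation and states the theorem. Section \ref{sec:prelim} introduces the coin and derives the theorem from an estimate for a single edge. Section \ref{sec:proof} proves that estimate, and Section \ref{sec:conclusion} comments on the reach of the method.

\section{Definitions and Main Result} \label{sec:def}

Let $\mathcal{G}=(\mathcal{V},\mathcal{E})$ be a finite or infinite graph. We write $\Delta(v)$ for the degree of $v$, and assume that $\Delta=\max_v\Delta(v)$ is finite. Graph distance between vertices or sets is denoted by $d(\cdot,\cdot)$, and is infinite when there is no connecting path. Every vertex has a list $L(v)\subseteq\{1,\ldots,q\}$, and $\mathcal{L}$ is the family of these lists. A coloring $c$ of a set of vertices is \emph{valid} if $c(v)\in L(v)$ throughout the set and adjacent vertices of the set get different colors.

Let $\Psi\subseteq\mathcal{V}$ be finite, and let $\partial\Psi$ consist of the vertices outside $\Psi$ with a neighbor in $\Psi$. A \emph{boundary condition} $C$ assigns colors to some of the vertices outside $\Psi$ and leaves the others \emph{free}. We write $\mu_\Psi^C$ for the uniform distribution on the valid colorings of $\Psi$ in which no vertex has the color that $C$ gives to one of its neighbors. It depends only on the restriction of $C$ to $\partial\Psi$. A \emph{Gibbs measure with the uniform specification} is a distribution on valid colorings of $\mathcal{V}$ whose conditional law on each finite $\Psi$, given the coloring $C$ of $\mathcal{V}\setminus\Psi$, is $\mu_\Psi^C$. For distributions $\mu_1,\mu_2$ on colorings of $\Psi$ and for $\Lambda\subseteq\Psi$, put
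\[
  \|\mu_1-\mu_2\|_\Lambda=\sum_\sigma|\mu_1(\sigma)-\mu_2(\sigma)|,
\]
where $\sigma$ runs over the colorings of $\Lambda$ and $\mu_i(\sigma)$ is the probability of seeing $\sigma$ on $\Lambda$. The next definition is the one used in \cite{GKM}, following Weitz \cite{Weitz04}.

\begin{defin} \label{def:ssm}
The uniform specification on $(\mathcal{G},\mathcal{L})$, or its Gibbs measure, has \emph{strong spatial mixing} with constants $A,\theta>0$ if
\[
  \|\mu_\Psi^{C_1}-\mu_\Psi^{C_2}\|_\Lambda\leq A|\Lambda|e^{-\theta d(\Lambda,W)}
\]
whenever $\Psi$ is finite, $\Lambda\subseteq\Psi$, and the boundary conditions $C_1,C_2$ agree outside $W\subseteq\partial\Psi$.
\end{defin}

We work under the following hypothesis.

\begin{assumption} \label{assume}
There are no triangles in $\mathcal{G}$, and $|L(v)|\geq\alpha\Delta(v)+\beta$ for all $v$, where $\alpha,\beta>0$ satisfy
\[
  \rho:=\frac1\alpha\,e^{(1+1/\beta)/\alpha}<1.
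\]
\end{assumption}

The inequality $\rho<1$ forces $\alpha>\alpha^*>1$, and for each $\alpha>\alpha^*$ it holds once $\beta$ is large. The assumption in \cite{GKM} is that $\rho<1-1/\beta$ and $\beta\geq\sqrt2/(\sqrt2-1)$. Their main theorem is therefore contained in the following statement.

\begin{thm} \label{thm:main}
Under Assumption \ref{assume}, strong spatial mixing holds. More precisely, for $\Psi,\Lambda,C_1,C_2,W$ as in Definition \ref{def:ssm},
\begin{equation} \label{eq:main}
  \|\mu_\Psi^{C_1}-\mu_\Psi^{C_2}\|_\Lambda\leq4\Delta|\Lambda|\,\rho^{\,d(\Lambda,W)-2}.
\end{equation}
\end{thm}

\section{Preliminary technical results} \label{sec:prelim}

Fix $\Psi,C_1,C_2$ and $W$, and abbreviate $\mu_s=\mu_\Psi^{C_s}$. Toss a fair coin $s\in\{1,2\}$ and then draw a coloring $c$ from $\mu_s$. Call the joint law $\PP$. If $Z_s$ is the number of colorings in the support of $\mu_s$, then each possible pair $(s,c)$ has probability proportional to $1/Z_s$.

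We need the same experiment on subsets $U\subseteq\Psi$. A \emph{labeling} $b$ for $U$ puts an arbitrary color on each edge between $U$ and $\Psi\setminus U$. Given $b$ and $s$, an edge $vw$ with $v\in U$ and $w\notin U$ \emph{forbids} at most one color at $v$: its label if $w\in\Psi$, and the color $C_s(w)$, if there is one, if $w\notin\Psi$. Give weight $1/Z_s$ to every pair $(s,c)$ in which $c$ is a valid coloring of $U$ that avoids the forbidden colors. The numbers $Z_1,Z_2$ stay the same for all $U$ and $b$. Let $T(U,b)$ be the total weight, let $\PP_{U,b}$ be the resulting probability distribution, and set
\[
  h(U,b)=\PP_{U,b}(s=1).
\]
Since $|L(v)|>\Delta(v)$, greedy coloring shows that $Z_1$, $Z_2$ and $T(U,b)$ are positive. For $U=\Psi$ there is nothing to label, and we recover $\PP$.

Conditioning on colors amounts to adding labels. For a coloring $\sigma$ of $S\subseteq U$, let $b^\sigma$ be the labeling for $U\setminus S$ that puts $\sigma(x)$ on each edge from $x\in S$ to $U\setminus S$ and agrees with $b$ elsewhere. Suppose that $S$ has no neighbor in $W$, so that the colors forbidden on $S$ do not depend on $s$. If $\sigma$ is valid and avoids these colors, then restricting $c$ to $U\setminus S$ is a weight-preserving bijection from the pairs for $(U,b)$ with $c|_S=\sigma$ to the pairs for $(U\setminus S,b^\sigma)$. Hence
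\begin{equation} \label{eq:condition}
  \PP_{U,b}(\sigma)=\frac{T(U\setminus S,b^\sigma)}{T(U,b)},
  \qquad
  \PP_{U,b}(s=1\mid\sigma)=h(U\setminus S,b^\sigma).
\end{equation}
Every other $\sigma$ has probability zero.

The estimate we need is that one label far from $W$ has little effect on the coin.

\begin{thm} \label{thm:edge}
Let Assumption \ref{assume} hold and let $r\geq0$ be an integer. Let $b,b'$ be labelings for $U\subseteq\Psi$ that differ on a single edge, whose endpoint $v\in U$ satisfies $d(v,W)>r$. Then
\[
  |h(U,b)-h(U,b')|\leq\rho^r.
\]
\end{thm}

We prove this in Section \ref{sec:proof}, after deducing the main result from it.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d(\Lambda,W)=1$, the right side of \eqref{eq:main} exceeds $2$ and there is nothing to prove. Otherwise take an integer $d$ with $2\leq d\leq d(\Lambda,W)$, and put $\epsilon=\Delta|\Lambda|\rho^{d-2}$.

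Let $\sigma,\tau$ be colorings of $\Lambda$ of positive probability under $\PP$. The labelings for $\Psi\setminus\Lambda$ that they induce differ on at most $\Delta|\Lambda|$ edges, whose endpoints are all at distance greater than $d-2$ from $W$. Change these labels one at a time. By \eqref{eq:condition} and Theorem \ref{thm:edge},
\[
  |\PP(s=1\mid\sigma)-\PP(s=1\mid\tau)|\leq\epsilon.
\]
Averaging over $\tau$ under $\PP$ gives $|\PP(s=1\mid\sigma)-\frac12|\leq\epsilon$. By Bayes' rule, $\PP(s=1\mid\sigma)=\mu_1(\sigma)/(\mu_1(\sigma)+\mu_2(\sigma))$, so
\begin{equation} \label{eq:pointwise}
  |\mu_1(\sigma)-\mu_2(\sigma)|\leq2\epsilon\,\bigl(\mu_1(\sigma)+\mu_2(\sigma)\bigr).
\end{equation}
Summing over $\sigma$ yields $\|\mu_1-\mu_2\|_\Lambda\leq4\epsilon$. Now take $d=d(\Lambda,W)$, or let $d\to\infty$ if this distance is infinite.
\end{proof}

The proof also gives multiplicative control. When $\epsilon<1/2$, inequality \eqref{eq:pointwise} places $\mu_1(\sigma)/\mu_2(\sigma)$ between $(1-2\epsilon)/(1+2\epsilon)$ and its reciprocal.

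We have let free vertices impose no constraint. One may instead regard them as random, and read $\mu_\Psi^{C}$ as a Gibbs measure conditioned on the colored vertices only. The bound \eqref{eq:main} holds in this reading too. Indeed, for an integer $1\leq d\leq d(\Lambda,W)$, let $\Psi'$ consist of the vertices at distance less than $d$ from $\Lambda$ that are free or lie in $\Psi$. This finite set is the same for $C_1$ and $C_2$. On $\Psi'$, the law conditioned on $C_s$ is a mixture of measures $\mu_{\Psi'}^{D_s}$ with $D_s$ extending $C_s$. Any such $D_1$ and $D_2$ differ only at distance at least $d$ from $\Lambda$. So Theorem \ref{thm:main} applies to each pair, and the bound passes to the mixtures by convexity.

As in \cite{GKM}, uniqueness follows.

\begin{cor}
Under Assumption \ref{assume}, there is only one Gibbs measure with the uniform specification.
\end{cor}

\begin{proof}
Let $\Lambda$ be finite and let $\Psi$ be the set of vertices within distance $R$ of it. On $\Psi$, any Gibbs measure is a mixture of the measures $\mu_\Psi^C$. By \eqref{eq:main} with $W=\partial\Psi$, two Gibbs measures differ on $\Lambda$ by at most $4\Delta|\Lambda|\rho^{R-1}$. Let $R\to\infty$.
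\end{proof}

\section{Proof of Theorem \ref{thm:edge}} \label{sec:proof}

We first bound the marginals of a vertex.

\begin{lem} \label{lem:marginal}
If $v\in U$ has $m$ neighbors in $U$, then $m\,\PP_{U,b}(c(v)=j)\leq\rho$ for every labeling $b$ and every color $j$.
\end{lem}

\begin{proof}
Assume $m\geq1$ and call the neighbors $v_1,\ldots,v_m$. It is enough to prove the bound conditionally on $s$ and on the colors of $U\setminus\{v,v_1,\ldots,v_m\}$. As $\mathcal{G}$ has no triangles, what remains is a uniform list coloring of a star, with reduced lists $K$ at $v$ and $K_i$ at $v_i$. Each edge leaving the star removes at most one color from the list of its endpoint. Since $\alpha>1$,
\begin{align*}
  n&:=|K|\geq|L(v)|-(\Delta(v)-m)\geq\alpha m,\\
  n_i&:=|K_i|\geq|L(v_i)|-(\Delta(v_i)-1)\geq\beta+1.
\end{align*}
The probability that $v$ gets the color $k\in K$ is proportional to
\[
  w_k=\prod_{i:\,k\in K_i}\Bigl(1-\frac1{n_i}\Bigr)\leq1.
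\]
Each $i$ occurs in at most $n_i$ of these products, and $1-1/x\geq e^{-1/(x-1)}$ for $x>1$. Thus
\[
  \prod_{k\in K}w_k\geq\prod_{i=1}^m\Bigl(1-\frac1{n_i}\Bigr)^{n_i}\geq e^{-(1+1/\beta)m}.
\]
By the inequality of arithmetic and geometric means,
\[
  \sum_{k\in K}w_k\geq n\,e^{-(1+1/\beta)m/n}\geq\alpha m\,e^{-(1+1/\beta)/\alpha}=\frac m\rho.
\]
So no color has conditional probability greater than $\rho/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
We use induction on $r$, for all $U$, $b$ and $b'$ together. The case $r=0$ holds because $h$ is a probability. Let $r\geq1$, so that $v$ has no neighbor in $W$. Let $m$ be the number of neighbors of $v$ in $U$, and let $p$ and $p'$ be the laws of $c(v)$ under $\PP_{U,b}$ and $\PP_{U,b'}$.

For a color $j$, write $b^j$ for the labeling for $U\setminus\{v\}$ obtained from $b$ by coloring $v$ with $j$, and put $h_j=h(U\setminus\{v\},b^j)$. The edge on which $b$ and $b'$ differ does not meet $U\setminus\{v\}$, so $b^j=(b')^j$. By \eqref{eq:condition},
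\begin{equation} \label{eq:linear}
  h(U,b)=\sum_jp_jh_j,\qquad h(U,b')=\sum_jp'_jh_j.
\end{equation}
Two labelings $b^j$ and $b^k$ differ only on the $m$ edges from $v$ to its neighbors in $U$, and these neighbors are at distance greater than $r-1$ from $W$. Changing the labels one at a time, the induction hypothesis gives
\begin{equation} \label{eq:spread}
  |h_k-h_j|\leq m\rho^{r-1}\qquad\text{for all colors }j,k.
\end{equation}

By symmetry we may assume $T(U,b)\geq T(U,b')$. Let $k$ be the label of the changed edge in $b'$, so that $p'_k=0$. A color $j\neq k$ that is not forbidden at $v$ under $b$ is not forbidden under $b'$ either. The first identity in \eqref{eq:condition} therefore gives $p'_j\geq p_j$ for all $j\neq k$, and these nonnegative differences $p'_j-p_j$ sum to $p_k$. By \eqref{eq:linear}, \eqref{eq:spread} and Lemma \ref{lem:marginal},
\[
  |h(U,b)-h(U,b')|=\Bigl|\sum_{j\neq k}(p'_j-p_j)(h_k-h_j)\Bigr|\leq p_k\,m\rho^{r-1}\leq\rho^r. \qedhere
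\]
\end{proof}

\section{Conclusion} \label{sec:conclusion}

We have obtained the theorem of \cite{GKM} by estimating the conditional probability of one event. The decay rate improves from $\rho/(1-1/\beta)$ to $\rho$, and the prefactor does not depend on $q$. Apart from the inequality $|L(v)|>\Delta(v)$, Assumption \ref{assume} enters only through Lemma \ref{lem:marginal}. For instance, if $\alpha>2$, the trivial bound $1/(|L(v)|-\Delta(v))$ on the marginals gives \eqref{eq:main} with $\rho=1/(\alpha-1)$, even when there are triangles.

Going below $\alpha^*$ would take more than a better version of Lemma \ref{lem:marginal}. Consider a star with $m$ leaves whose center has about $\alpha m$ colors, and give every leaf the list of the center with one color $j$ removed. Then $m$ times the probability of $j$ at the center tends to $e^{1/\alpha}/\alpha$ as $m\to\infty$, and this exceeds $1$ for $\alpha<\alpha^*$. The deduction of Theorem \ref{thm:main} from Theorem \ref{thm:edge} has no such restriction, so it is natural to ask whether a finer recursion gives exponential decay in Theorem \ref{thm:edge} for smaller lists.

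\end{document}
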